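\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qn}[1]{\textup{\textsf{qn}}(#1)}
\newcommand{\uqn}[1]{\textup{\textsf{uqn}}(#1)}
\newcommand{\Oh}[1]{\mathcal{O}(#1)}
\newcommand{\dQ}{\vec{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Queue Layouts of Directed and Undirected Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{$k$-queue layout} of a graph is an ordering of the vertices together with a partition of the edges into $k$ sets, none of which contains two nested edges. For the $n$-dimensional hypercube, the number of queues needed has only been known to lie between roughly $\frac n2$ and $n$. This is so even for \emph{upward} layouts, in which the ordering must be a linear extension of the Boolean lattice. Our main result closes the gap for upward layouts: at least $n-3n^{3/4}$ queues are needed. It follows that the queue-number of a distributive lattice is asymptotically equal to its dimension. The asymptotic lower bound extends to every ordering in which each edge lies in $o(\sqrt n)$ twisted squares. For arbitrary orderings we do not close the gap, but we improve both of the best known bounds, due to Gregor, \v{S}krekovski and Vuka\v{s}inovi\'c. We prove that $\frac n2+\Omega(\sqrt{n\log n})$ queues are necessary, which is the first lower bound above $\frac n2$, and that $n-\log_2n-\frac12\log_2\log_2n+\Oh{1}$ queues are sufficient.
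\end{abstract}

\maketitle

\section{Introduction}

Queue layouts measure how many first-in first-out lists are needed to process the edges of a graph during one pass over its vertices. They were introduced by Heath, Leighton and Rosenberg \cite{HLR,HR}, with motivation from processor scheduling and VLSI design, and they are closely related to three-dimensional graph drawing \cite{DMW,DW}.

Fix a linear order $<$ on the vertices of a graph $G$. Two edges $vw$ and $xy$ are \emph{nested} if $v<x<y<w$. A \emph{queue} is a set of edges, no two of which are nested. A \emph{$k$-queue layout} is such an order with a partition of $E(G)$ into $k$ (possibly empty) queues. The least possible $k$ is the \emph{queue-number} $\qn G$. A layout of a directed acyclic graph is \emph{upward} if $v<w$ for each arc from $v$ to $w$, and the least $k$ for upward layouts is the \emph{upward queue-number} $\uqn G$ \cite{HPT}. The queue-number of a poset is the upward queue-number of its Hasse diagram; see \cite{FUW,HP,KMU,Pupyrev}.

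The \emph{hypercube} $Q_n$ has vertex set $\{0,1\}^n$, where two vectors are adjacent if they differ in one coordinate. Directing each edge from $0$ to $1$ gives $\dQ_n$, the Hasse diagram of the Boolean lattice. Heath and Rosenberg \cite{HR} proved that $\qn{Q_n}\leq n-1$ for $n\geq2$. Hasunuma and Hirota \cite{HH} lowered this to $n-2$ for $n\geq5$, and Pai, Chang and Wang \cite{PCW} to $n-3$ for $n\geq8$. Counting edges gives a lower bound of about $\frac n4$. The best previous results are by Gregor, \v{S}krekovski and Vuka\v{s}inovi\'c \cite{GSV}, who proved that for every $\varepsilon>0$,
\[
(\half-\varepsilon)n-\Oh{1/\varepsilon}\;\leq\;\qn{Q_n}\;\leq\;n-\lfloor\log n\rfloor,
\]
and asked whether $\qn{Q_n}=n-\Theta(\log n)$. (Here $\log$ is binary and $\ln$ is natural.) We know of no earlier lower bound for $\dQ_n$ that improves on theirs for $Q_n$.

Table~\ref{tab} summarises our results. In Section~\ref{sec:upward} we prove that $\uqn{\dQ_n}=(1-o(1))n$, and extend this to distributive lattices and to two large classes of orderings of $Q_n$. We fall short of determining $\qn{Q_n}$ asymptotically, and the question in \cite{GSV} remains open. However, both bounds displayed above are improved, in Sections~\ref{sec:arbitrary} and \ref{sec:layout}. All our lower bounds rest on a counting argument given in Section~\ref{sec:wedges}.

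\begin{table}[htb]
\caption{\label{tab}Bounds on the number of queues for the hypercube.}
\small
\begin{tabular}{|l|lr|lr|}
\hline
&\multicolumn{2}{c|}{previous best}&\multicolumn{2}{c|}{this paper}\\\hline
$\uqn{\dQ_n}\geq$&$(\half-o(1))n$&\cite{GSV}&$n-3n^{3/4}$&\S\ref{sec:upward}\\
$\qn{Q_n}\geq$&$(\half-o(1))n$&\cite{GSV}&$\frac n2+(\frac1{\sqrt8}-o(1))\sqrt{n\ln n}$&\S\ref{sec:arbitrary}\\
$\qn{Q_n}\leq$&$n-\lfloor\log n\rfloor$&\cite{GSV}&$n-\log n-\half\log\log n+\Oh1$&\S\ref{sec:layout}\\\hline
\end{tabular}
\end{table}

\section{Preliminaries}

All graphs and posets are finite. In an ordered graph, an edge $vw$ with $v<w$ has \emph{left end} $v$ and \emph{right end} $w$. Let $d^-(v)$ and $d^+(v)$ be the numbers of neighbours of $v$ that precede and follow $v$, respectively. We write $z^+:=\max\{z,0\}$.

The \emph{weight} of a vertex of $Q_n$ is its number of ones, and \emph{level} $\ell$ is the set of vertices of weight $\ell$. The vertex obtained from $v$ by changing coordinate $j$ is denoted by $v+e_j$. Two distinct vertices of $Q_n$ have at most two common neighbours. Two distinct vertices in level $\ell+1$ have at most one common neighbour in level $\ell$.

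A \emph{track layout} of a graph is a partition of its vertices into linearly ordered independent sets, called \emph{tracks}, that has no \emph{X-crossing}. An X-crossing is a pair of edges $vw$ and $v'w'$ with $v<v'$ in one track and $w'<w$ in another. When the tracks are indexed by integers, an edge between tracks $p$ and $q$ has \emph{span} $|p-q|$. Our upper bounds use the following observation of Dujmovi\'c, Morin and Wood \cite{DMW}, which Dujmovi\'c and Wood \cite{DW} applied to upward layouts.

\begin{lemma}[\cite{DMW,DW}]\label{lem:span}
If $G$ has a track layout, indexed by integers, in which at most $k$ different spans occur, then $\qn G\leq k$. If $G$ is directed and every arc goes to a track of greater index, then $\uqn G\leq k$.
\end{lemma}

\begin{proof}
Concatenate the tracks by increasing index. Two nested edges of equal span would join the same two tracks and form an X-crossing. So the edges of each span are a queue.
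\end{proof}

We also need the following elementary inequality.

\begin{lemma}\label{lem:sum}
In a list of $s$ positive integers, suppose that no value occurs more than $M$ times. Then the sum of the list is at least $s^2/(2M)$.
\end{lemma}

\begin{proof}
The $i$-th smallest entry is at least $i/M$.
\end{proof}

\section{Wedges}\label{sec:wedges}

If no two edges of a queue shared a left end, then the first vertex alone would show that $Q_n$ needs $n$ queues. The difficulty is that a queue may contain large stars. We now bound how much these stars can contribute.

A \emph{right wedge} of a queue $F$ is a triple $(x,y,y')$ with $x<y<y'$ and $xy,xy'\in F$, such that $F$ has no edge $xz$ with $y<z<y'$. A \emph{left wedge} is a right wedge of the reversed ordering. A vertex that is the left end of $m\geq1$ edges of $F$ is the first entry of exactly $m-1$ right wedges of $F$.

\begin{lemma}\label{lem:wedge}
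Let $F$ be a queue.
\begin{enumerate}
\item[(a)] If $(x,y,y')$ is a right wedge of $F$, then no vertex strictly between $y$ and $y'$ is the right end of an edge of $F$.
\item[(b)] The intervals $\{z:y<z\leq y'\}$ determined by distinct right wedges $(x,y,y')$ of $F$ are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $uz\in F$ with $u<z$ and $y<z<y'$. Then $u\neq x$ by the definition of a wedge. If $u<x$ then $xy$ is nested inside $uz$. If $u>x$ then $uz$ is nested inside $xy'$. This proves (a).

By (a), the vertices $y$ and $y'$ are consecutive among the right ends of $F$. So two of the intervals in (b) are equal or disjoint. If $(x,y,y')$ and $(x',y,y')$ were both wedges with $x<x'$, then $x'y$ would be nested inside $xy'$. This proves (b).
\end{proof}

A queue whose left ends are in $A$ and whose right ends are in $B$ has fewer than $|A|+|B|$ edges. So $k$ queues have fewer than $k|A|+k|B|$ such edges. If vertices have few common neighbours, then the second coefficient drops to $\Oh{\sqrt k}$.

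\begin{lemma}\label{lem:capacity}
Consider a $k$-queue layout of a graph, and non-empty vertex sets $A$ and $B$. Let $H$ be a set of edges, each with its left end in $A$ and its right end in $B$. Suppose that for all distinct $y,y'\in B$, at most $c$ vertices $x\in A$ satisfy $xy,xy'\in H$. Then
\[
|H|\leq k|A|+\sqrt{2ck}\,|B|.
\]
\end{lemma}

\begin{proof}
Restrict each queue to $H$, and let $s$ be the total number of right wedges. Each vertex of $A$ is a left end in at most $k$ queues, so $s\geq|H|-k|A|$.

Give the wedge $(x,y,y')$ the value $|\{z\in B:y<z\leq y'\}|$, which is a positive integer. By Lemma~\ref{lem:wedge}(b), the values in each queue sum to at most $|B|$. A wedge is determined by its value, by $y'$, and by one of at most $c$ choices for $x$. So each value occurs at most $c|B|$ times in the whole layout. Lemma~\ref{lem:sum} gives $s^2/(2c|B|)\leq k|B|$. Hence $s\leq\sqrt{2ck}\,|B|$.
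\end{proof}

\section{Upward Layouts}\label{sec:upward}

We apply Lemma~\ref{lem:capacity} to two consecutive levels near the bottom of the cube. This needs less than an upward ordering. Fix a vertex ordering of $Q_n$, an edge $vw$, and a coordinate $j$ in which $v$ and $w$ agree. The square $(v,w,w+e_j,v+e_j)$ is \emph{twisted at $vw$} if exactly one of the inequalities $v<v+e_j$ and $w<w+e_j$ holds. The \emph{twist} of the ordering is the maximum, over all edges $vw$, of the number of squares twisted at $vw$.

\begin{theorem}\label{thm:twist}
If $Q_n$ has a $k$-queue layout whose ordering has twist $t$, then
\[
k\geq n-3n^{3/4}\sqrt{t+1}.
\]
\end{theorem}

\begin{proof}
We may assume that $k\leq n$ and that the claimed bound is positive. By symmetry, the first vertex is the zero vector. Put
\[
\lambda:=2^{1/4}n^{3/4}/\sqrt{t+1}\qquad\text{and}\qquad\ell:=\lfloor\lambda\rfloor .
\]
Then $\ell<n$. Let $A$ be level $\ell$ and let $B$ be level $\ell+1$. Let $H$ be the set of edges with left end in $A$ and right end in $B$.

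Consider $v\in A$, and a shortest path $(u_0,u_1,\dots,u_\ell)$ from $u_0=0$ to $u_\ell=v$. Let $j$ be one of the $n-\ell$ zero coordinates of $v$. The path does not change coordinate $j$, and $u_0<u_0+e_j$. Thus if $v+e_j<v$, then for some $i$ the square on $u_{i-1}u_i$ in direction $j$ is twisted at $u_{i-1}u_i$. This happens for at most $t\ell$ values of $j$. Hence $|H|\geq(n-(t+1)\ell)\,|A|$.

We also have $|B|=\frac{n-\ell}{\ell+1}|A|\leq\frac n\lambda|A|$. Lemma~\ref{lem:capacity} with $c=1$ now gives
\[
k\;\geq\;n-(t+1)\lambda-\frac{n\sqrt{2n}}{\lambda}\;=\;n-2^{5/4}n^{3/4}\sqrt{t+1}.\qedhere
\]
\end{proof}

In an upward ordering of $\dQ_n$, we have $v<v+e_j$ if and only if coordinate $j$ of $v$ is zero. So the twist is $0$, and our main result follows.

\begin{theorem}\label{thm:upward}
For all $n\geq1$, we have $n-3n^{3/4}\leq\uqn{\dQ_n}\leq n$.
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thm:twist} with $t=0$. For the upper bound, put each vertex $v$ alone in track $\sum_j2^jv_j$, and apply Lemma~\ref{lem:span}.
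\end{proof}

\subsection{Distributive Lattices}

The queue-number of a general poset is not bounded by any function of its dimension. Indeed, Zhang \cite{Zhang} showed that for two-dimensional posets it can be quadratic in the width. For distributive lattices the two parameters are asymptotically equal.

Birkhoff's representation theorem says that every finite distributive lattice is the lattice of down-sets of some poset $P$. Dilworth \cite{Dilworth} proved that the dimension of this lattice equals the width $w$ of $P$, and that $P$ has a partition into $w$ chains. The upper bound below is the usual layout of a grid; see Wood \cite{Wood}.

\begin{corollary}
Every distributive lattice of dimension $w\geq1$ has queue-number at least $w-3w^{3/4}$ and at most $w$.
\end{corollary}

\begin{proof}
Represent the lattice by the down-sets of a poset $P$ of width $w$. Each cover relation adds one element to a down-set.

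Let $S$ be an antichain of $P$ of size $w$. Let $D$ be the set of elements that lie strictly below some element of $S$. The down-sets $D\cup T$, where $T\subseteq S$, induce a copy of $\dQ_w$ in the Hasse diagram. So the lower bound follows from Theorem~\ref{thm:upward}.

Now partition $P$ into chains $C_1,\dots,C_w$, and let $M:=|P|+1$. Put each down-set $X$ in track $\sum_i|X\cap C_i|\,M^i$. Distinct down-sets are in distinct tracks, and each cover relation increases the index by one of $M,M^2,\dots,M^w$. The upper bound follows from Lemma~\ref{lem:span}.
\end{proof}

\subsection{Layered Orderings}

Call a vertex ordering \emph{layered} if it can be cut into consecutive non-empty intervals $V_0,V_1,\dots,V_m$, such that every edge joins $V_i$ and $V_{i+1}$ for some $i$. A layered ordering of $Q_n$ can have large twist. For example, placing the vertices of even weight before those of odd weight gives twist $n-1$. The bound in Theorem~\ref{thm:upward} nevertheless holds.

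\begin{theorem}\label{thm:layered}
If $Q_n$ has a $k$-queue layout whose ordering is layered, then $k\geq n-3n^{3/4}$.
\end{theorem}

\begin{proof}
We may assume that $n>81$ and $k\leq n$. Put $\theta:=\sqrt2\,n^{3/4}$, so that $2\sqrt n<\theta<n$. Let $d_i$ be the average of $d^-(v)$ over $v\in V_i$. Since $d_0=0$ and $d_m=n$, some $i$ satisfies $d_i<\theta\leq d_{i+1}$.

Let $H$ be the set of edges between $V_i$ and $V_{i+1}$. Then $|H|=(n-d_i)|V_i|=d_{i+1}|V_{i+1}|$. Lemma~\ref{lem:capacity} with $c=2$ gives $|H|\leq k|V_i|+2\sqrt n\,|H|/\theta$. Therefore
\[
k\geq(n-\theta)\Bigl(1-\frac{2\sqrt n}\theta\Bigr)\geq n-2\sqrt2\,n^{3/4}.\qedhere
\]
\end{proof}

\section{Arbitrary Orderings}\label{sec:arbitrary}

In any ordering of $Q_n$, the average of $d^+(v)$ is $\frac n2$. To pass $\frac n2$ queues, we show that many vertices are well above this average, and that the resulting wedges do not fit in the layout.

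The first step is a form of the lower bound of Morrison and Noel \cite{MN} on the weak saturation number of stars in the hypercube. We include a proof, which follows the polynomial method of Hambardzumyan, Hatami and Qian \cite{HHQ}.

\begin{lemma}[\cite{HHQ,MN}]\label{lem:spread}
For every vertex ordering of $Q_n$ and every integer $k$ with $0\leq k<n$,
\[
\sum_v(d^+(v)-k)^+\;\geq\;\sum_{j=0}^n\binom nj(j-k)^+ .
\]
\end{lemma}

\begin{proof}
Put $r:=n-k$. Let $W$ be the real vector space of families $(P_v:v\in V(Q_n))$ of polynomials in one variable $z$, such that every $P_v$ has degree less than $r$, and $P_v(i)=P_{v+e_i}(i)$ for all vertices $v$ and all $i\in\{1,\dots,n\}$.

Suppose that a member of $W$ has $P_u=0$ for all $u<v$. Then $P_v$ has $d^-(v)$ prescribed distinct roots, and so lies in a fixed space of dimension $(r-d^-(v))^+$. Taking the vertices in order, we obtain
\[
\dim W\leq\sum_v(r-d^-(v))^+=\sum_v(d^+(v)-k)^+ .
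\]

On the other hand, for $S\subseteq\{1,\dots,n\}$ and $0\leq m<r-|S|$, define
\[
P_v(z):=z^m\prod_{i\in S}v_i\,(z-i).
\]
Changing a coordinate $i\notin S$ of $v$ leaves $P_v$ unchanged. If $i\in S$ then $P_v(i)=0$ for every $v$. So each such family belongs to $W$. These families are linearly independent, because the functions $v\mapsto\prod_{i\in S}v_i$ are linearly independent on $\{0,1\}^n$. Hence $\dim W\geq\sum_S(r-|S|)^+$. Writing $j=n-|S|$ gives the result.
\end{proof}

The second step refines the proof of Lemma~\ref{lem:capacity}. When $k$ is close to $\frac n2$, nearly every vertex must be both a left end and a right end in nearly every queue. By Lemma~\ref{lem:wedge}(a), this leaves little room for wedges.

\begin{lemma}\label{lem:few}
If $Q_n$ has a $k$-queue layout, then $2k-n+4\geq0$, and the layout has at most $(4+2\sqrt{2k-n+4})\,2^n$ left and right wedges in total.
\end{lemma}

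\begin{proof}
Let $N:=2^n$, and let $s$ be the total number of wedges. The \emph{length} of a wedge $(x,y,y')$ is the difference between the positions of $y$ and $y'$ in the ordering, taken in absolute value. Let $\Lambda$ be the sum of the lengths of all the wedges.

Consider a queue $F$. Let $L$ and $R$ be its sets of left ends and right ends. Then $F$ has $|F|-|L|$ right wedges and $|F|-|R|$ left wedges. Let $s_F$ be the sum of these two numbers. By Lemma~\ref{lem:wedge}, the sum of $(\text{length}-1)$ over the right wedges of $F$ is at most $N-|R|$. The corresponding sum over the left wedges is at most $N-|L|$. These two bounds add up to $2N-2|F|+s_F$. Summing over the queues, and using $|E(Q_n)|=\half nN$, we obtain
\[
\Lambda\leq(2k-n)N+2s.
\]

Fewer than $N$ pairs of vertices are at any given distance in the ordering. Each pair has at most two common neighbours, and each common neighbour gives at most one wedge. So each length occurs at most $2N$ times, and $\Lambda\geq s^2/(4N)$ by Lemma~\ref{lem:sum}.

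With $h:=s/N$, the two bounds on $\Lambda$ give $h^2/4\leq2k-n+2h$. That is, $(h-4)^2\leq4(2k-n+4)$, which proves both claims.
\end{proof}

\begin{theorem}\label{thm:lower}
As $n\to\infty$,
\[
\qn{Q_n}\geq\frac n2+\Bigl(\frac1{\sqrt8}-o(1)\Bigr)\sqrt{n\ln n}.
\]
\end{theorem}

\begin{proof}
Fix $\alpha$ with $0<\alpha<1/\sqrt8$, and put $u:=\alpha\sqrt{n\ln n}$. Suppose that $n$ is large and that $Q_n$ has a $k$-queue layout with $k\leq\frac n2+u$.

Each vertex $v$ is the first entry of at least $(d^+(v)-k)^+$ right wedges, and of at least $(d^-(v)-k)^+$ left wedges. Apply Lemma~\ref{lem:spread} to the ordering and to its reverse, and compare with Lemma~\ref{lem:few}. This gives
\begin{equation}\label{eq:main}
2^{-n}\sum_{j=0}^n\binom nj(j-k)^+\;\leq\;2+\sqrt{2k-n+4}\;\leq\;n^{1/4+o(1)} .
\end{equation}

Consider the integers $j$ with $u+\sqrt n\leq j-\frac n2\leq u+2\sqrt n$. There are at least $\sqrt n-1$ of them, and each satisfies $j-k\geq\sqrt n$. By Stirling's formula, uniformly for these $j$,
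\[
2^{-n}\binom nj=\Theta\bigl(n^{-1/2}e^{-2(j-n/2)^2/n}\bigr)=n^{-1/2-2\alpha^2-o(1)}.
\]
So the left side of \eqref{eq:main} is at least $n^{1/2-2\alpha^2-o(1)}$. This is a contradiction, since $\frac12-2\alpha^2>\frac14$.
\end{proof}

\section{An Improved Layout}\label{sec:layout}

Gregor et al.\ \cite{GSV} save $\lfloor\log n\rfloor$ queues by keeping one colour class of a small subcube together, and inserting the vertices of the other class one at a time into queues that are needed anyway. We build on their idea by inserting a whole track at a time. As usual, $G\,\Box\,G'$ denotes the Cartesian product.

\begin{lemma}\label{lem:absorb}
Let $G$ be a graph with a track layout $\{A,B_1,\dots,B_h\}$ in which every edge has an end in $A$. \textup{(}Empty tracks are allowed.\textup{)} Then $\qn{G\,\Box\,Q_{h+1}}\leq h+1$.
\end{lemma}

\begin{proof}
For $x\in\{0,1\}^{h+1}$, let $g(x):=\sum_{j=1}^{h+1}3^jx_j$. Assign each vertex of the product to the track with index
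\begin{align*}
f(a,x)&:=g(x)&&\text{if }a\in A,\\
f(b,x)&:=g(x)+3^i(2x_i-1)&&\text{if }b\in B_i.
\end{align*}
An edge between $(a,x)$ and $(b,x)$, with $a\in A$ and $b\in B_i$, has span $3^i$. An edge that changes $x_j$ has span $3^j$, unless its first coordinate is in $B_j$, in which case it has span $3^{j+1}$. So every span is one of $3,3^2,\dots,3^{h+1}$. By Lemma~\ref{lem:span}, it suffices to order the tracks so that there is no X-crossing.

First we identify the tracks. For $b\in B_i$,
\begin{equation}\label{eq:digits}
f(b,x)=\sum_{j<i}3^jx_j\;-\;3^i\;+\;3^{i+1}(x_i+x_{i+1})+\sum_{j>i+1}3^jx_j .
\end{equation}
Every integer has a unique expansion in base $3$ with digits in $\{-1,0,1\}$. For $a\in A$, the expansion of $f(a,x)$ has no digit $-1$. For $b\in B_i$, equation \eqref{eq:digits} shows that the least significant digit $-1$ of $f(b,x)$ is the coefficient of $3^i$. Thus the index of a track determines which of $A,B_1,\dots,B_h$ contains the first coordinates of its vertices. Call this set the \emph{class} of the track.

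A track of class $A$ has the form $A\times\{x\}$. For a track of class $B_i$, adding $3^i$ to \eqref{eq:digits} gives an ordinary ternary expansion. Hence the index determines $x_i+x_{i+1}$, and determines $x_j$ for all $j\notin\{i,i+1\}$. If $x_i+x_{i+1}\neq1$ then the track has the form $B_i\times\{x\}$. Otherwise it has the form $B_i\times\{x,x'\}$, where $x'$ is obtained from $x$ by exchanging coordinates $i$ and $i+1$. Call such a track \emph{double}.

Order each track by first coordinate, using the given order of its class. In a double track of class $B_i$, break ties by increasing $x_i$. Suppose that edges $vw$ and $v'w'$ form an X-crossing, with $v<v'$ and $w'<w$. No edge joins classes $B_i$ and $B_j$ with $i\neq j$, so there are two cases.

First suppose that one of the two tracks is $A\times\{x\}$ and the other has class $B_i$. Then all four vertices have second coordinate $x$. Their first coordinates form an X-crossing between $A$ and $B_i$ in $G$, which is a contradiction.

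Now suppose that the two tracks have the same class. Then both edges preserve the first coordinate. If $v$ and $v'$ have different first coordinates, then $v<v'$ implies $w<w'$, which is a contradiction. Otherwise all four vertices have the same first coordinate, and so both tracks are double, say of class $B_i$. An edge between two double tracks preserves $x_i+x_{i+1}$, and hence preserves $x_i$. Again $v<v'$ implies $w<w'$. Thus there is no X-crossing.
\end{proof}

Let $G=Q_d$, let $A$ be its set of vertices of even weight, and give each vertex of odd weight its own track. Then Lemma~\ref{lem:absorb} recovers the bound $n-\lfloor\log n\rfloor$ of \cite{GSV} for $n\geq8$. Sharing tracks gives the following improvement.

\begin{theorem}\label{thm:upper}
If $d\geq1$ and $n\geq d+1+2\binom d{\lfloor d/2\rfloor}$, then $\qn{Q_n}\leq n-d$. In particular,
\[
\qn{Q_n}\leq n-\log n-\half\log\log n+\Oh1 .
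\]
\end{theorem}

\begin{proof}
Let $A$ be the set of vertices of $Q_d$ of even weight, ordered by non-decreasing weight. Each level of $Q_d$ has at most $\binom d{\lfloor d/2\rfloor}$ vertices. So the vertices of weight $1$ modulo $4$ can be partitioned into that many sets, each with at most one vertex in each level. The same holds for the vertices of weight $3$ modulo $4$. Order each of these sets by weight.

If $b<b'$ in one of these sets, then their weights differ by at least four. So every neighbour of $b$ precedes every neighbour of $b'$ in $A$, and there is no X-crossing. After adding empty tracks, we obtain a track layout $\{A,B_1,\dots,B_h\}$ of $Q_d$ with $h:=n-d-1$. Since $Q_n=Q_d\,\Box\,Q_{h+1}$, Lemma~\ref{lem:absorb} gives $\qn{Q_n}\leq n-d$.

For the second claim, take $d:=\lfloor\log n+\half\log\log n\rfloor-2$. Then $2\binom d{\lfloor d/2\rfloor}\leq2^{d+1}/\sqrt d\leq(\half+o(1))n$, so the hypothesis holds for all large $n$.
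\end{proof}

The layout in Theorem~\ref{thm:upper} is not upward, but its twist is at most $d$. Indeed, $f$ increases whenever a coordinate $x_j$ changes from $0$ to $1$, so only the $d$ directions of $Q_d$ can give a twisted square at any edge. Theorem~\ref{thm:twist} therefore applies to this layout. More generally, Theorems~\ref{thm:twist} and \ref{thm:layered} show that for fixed $\varepsilon>0$ and large $n$, a layout of $Q_n$ with at most $(1-\varepsilon)n$ queues would have twist at least $\frac19\varepsilon^2\sqrt n-1$, and would not be layered. We do not know whether such layouts exist.

\end{document}
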